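\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\bbbn}{\mathbb{N}}
\newcommand{\Mfin}{\mathcal{M}_{\mathrm{fin}}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\CM}{\mathbf{C}_M}
\newcommand{\one}{\mathbf{1}}
\newcommand{\oc}{{!}}
\newcommand{\wn}{{?}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\bool}{\mathbf{bool}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\cont}{\mathrm{cont}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Inf}{Inf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Co-free exponentials for all symmetric product phase spaces}
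\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bucciarelli and Ehrhard attach a non uniform semantics of linear logic to every symmetric product phase space. For one family of examples, the $K$-coherence spaces, Boudes replaced their exponential by the co-free one. He obtained a deterministic semantics which restricts to a uniform one, and he asked whether the general construction can be modified so as to give co-free exponentials. We show that it can, with no hypothesis on the phase space. The exponential is a greatest fixed point on facts, and in general it is not the limit of symmetric powers.

We then study determinism and uniformity in this generality. The co-free semantics is deterministic as soon as some exponential on the web of all multisets gives a deterministic semantics. If the phase space has finite character and satisfies mix, the co-free semantics is either deterministic or just the relational semantics. Under finite character, restriction to the results of interaction is a logical functor exactly when $1=\bot$. Counterexamples show that none of these hypotheses can be dropped.
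\end{abstract}

\tableofcontents

\paragraph{Notations.}
Multisets are finite. They are written with brackets and added with $+$, and $\Mfin(E)$ is the set of multisets over $E$. The letters $I,J,L$ denote \emph{index sets}, that is, at most countable sets. Operations on families are pointwise, $a^I$ is the constant family with value $a$, and $p|_J$ is the restriction of $p$ to $J$. Relations are composed in diagrammatic order, $f\comp g$. A \emph{formula} is a formula of propositional linear logic built from the four constants.

\section{Introduction}

\subsection{Non uniform static semantics}

In coherence spaces~\cite{Gir87} a proof denotes a clique, and a clique meets an anti-clique in at most one point. This property is called \emph{determinism}, and the common point is the \emph{result} of the interaction. The exponential of coherence spaces is \emph{uniform}: a multiset belongs to the web of $\oc X$ only if its support is a clique. So a part of the relational interpretation of a proof is lost.

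Bucciarelli and Ehrhard~\cite{BE00,BE01} found a general way to put a notion of coherence on the whole relational web. Their parameter is a \emph{symmetric product phase space} $M$, a truth-value model of indexed linear logic. An \emph{$M$-space} assigns a fact of $M$ to each family of points of its web, and this fact measures the coherence of the family. Every $M$ gives a semantics of linear logic in which proofs have their relational interpretation. But even the non uniform coherence spaces obtained in this way are not deterministic.

\subsection{The case of $K$-coherence spaces}

Boudes~\cite{Bou11} studied the instances in which each multiset of cardinality in a set $K\subseteq\bbbn\setminus\{0,1\}$ is strictly coherent, neutral or strictly incoherent. His main theorem is that these \emph{$K$-coherence spaces} have a co-free exponential \cite[\S4.4]{Bou11}. For $K\neq\emptyset$ the resulting semantics is deterministic. Its restriction to the results of interaction is a logical functor onto a uniform semantics, and he compared the extensional collapses of the two \cite[\S4.5, \S5]{Bou11}. This exponential has since been used in coherent differentiation~\cite{Ehr21}.

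Boudes' definition and proofs are case analyses on the three degrees of coherence. He left open whether the general construction of~\cite{BE01} can be modified so that it yields co-free exponentials directly \cite[\S6.2]{Bou11}.

\subsection{Other constructions of co-free exponentials}

Melli\`es, Tabareau and Tasson~\cite{MTT18} obtain $\oc X$ as the limit of the symmetric powers of $X\with1$, provided that the limits involved commute with the tensor. Hamano~\cite{Ham21} lifts this construction to orthogonality categories in the sense of Hyland and Schalk~\cite{HS03}. It does not apply to all $M$-spaces (Example~\ref{ex:mtt}). Geoffroy, Tasson and Walch~\cite{GTW26} give a criterion for an exponential which is already defined to be co-free. They apply it to integrable cones and to the web models of~\cite{TW26}, a class which does not contain non uniform coherence spaces. General methods for decorating sets and relations with ordered structures are developed in~\cite{SdP04,LCS23}. We know of no earlier answer to Boudes' question.

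Our construction borrows two ideas. In Girard's phase semantics, $\oc F$ is generated by the elements of $F$ which can be erased and copied. And final coalgebras are lifted to ordered structures by taking greatest fixed points in the fibres, see for instance~\cite{LCS23}. Weak reflexivity and the neutral restriction, which we extend to $M$-spaces, are due to Boudes.

\subsection{Contribution}

Let $M$ be a symmetric product phase space. It has \emph{finite character} if orthogonality can be tested on finite subfamilies.

\begin{enumerate}
\item For every $M$, the category of $M$-spaces has a co-free exponential, carried by the web of all multisets (Theorem~\ref{th:free}). It comes from an operation on facts which takes the place of the one of Bucciarelli and Ehrhard (Proposition~\ref{prop:facts}). This answers Boudes' question.

\item For every $M$, if some exponential on the web of all multisets gives a deterministic semantics, then the co-free one does (Theorem~\ref{th:best}).

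\item If $M$ has finite character and satisfies mix, the co-free semantics is deterministic iff the type of booleans is. When this fails, every set of points of every formula is a clique (Theorem~\ref{th:det}).

\item If $M$ has finite character, restriction to the results of interaction is logical iff $1=\bot$ holds in $M$. Its target is then a uniform semantics whose exponential is again co-free (Theorem~\ref{th:unif}).

\item Item 3 is false without mix, and items 3 and 4 are false without finite character (Propositions~\ref{prop:nomix} and~\ref{prop:nofin}).
\end{enumerate}

The phase spaces of $K$-coherence spaces satisfy all these hypotheses, so Boudes' theorems on $K$-coherence spaces are special cases. We also adapt his comparison of extensional collapses, which turns out to need no hypothesis. Table~\ref{tab} gives an overview.

\begin{table}[h]
\centering
\caption{Hypotheses on the phase space}\label{tab}
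\smallskip
\begin{tabular}{|l|l|l|}
\hline
\textbf{Property} & \textbf{Hypotheses} & \textbf{Proved in}\\
\hline
a co-free exponential exists & none & Theorem~\ref{th:free}\\
it is deterministic if any is & none & Theorem~\ref{th:best}\\
it is deterministic iff $\bool$ is & finite character, mix & Theorem~\ref{th:det}\\
the neutral restriction is logical & finite character, $1=\bot$ & Theorem~\ref{th:unif}\\
uniform and non uniform collapses agree & none & Theorem~\ref{th:coll}\\
\hline
\end{tabular}
\end{table}

\subsection{Contents}

Section~\ref{sec:prelim} recalls product phase spaces and $M$-spaces. The exponential is built in Section~\ref{sec:free}. Section~\ref{sec:det} deals with determinism and Section~\ref{sec:unif} with uniformity. The counterexamples are in Section~\ref{sec:cex}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric product phase spaces}

Let $P$ be a commutative monoid with an absorbing element $0$. For $J\subseteq I$ and $q\in P^J$, we write $\zeta q\in P^I$ for the extension of $q$ by zeros.

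\begin{definition}[\cite{BE01}]
A \emph{symmetric product phase space} $M$ consists of such a monoid $P$ and of a non-empty set $\bot_I\subseteq P^I$ for each index set $I$, such that:
\begin{itemize}
\item if $p\in\bot_I$ and $u:J\to I$ is injective, then $p\circ u\in\bot_J$;
\item if $J\subseteq I$ and $q\in\bot_J$, then $\zeta q\in\bot_I$.
\end{itemize}
\end{definition}

In~\cite{BE01} the index sets are the subsets of one countably infinite set. The two presentations differ only by transport along bijections.

Each $(P^I,\bot_I)$ is an ordinary phase space. For $U\subseteq P^I$ put $U^\perp=\{p\mid pU\subseteq\bot_I\}$. A \emph{fact on $I$} is a set $F=F^{\perp\perp}$. Facts form a complete lattice, with intersections as meets and $\bigvee F_r=(\bigcup F_r)^{\perp\perp}$. The tensor $F\otimes G=(FG)^{\perp\perp}$ distributes over joins, and its unit is $\one_I=\bot_I^\perp=\{1\}^{\perp\perp}$. We write $F^n$ for the $n$-th tensor power, and we omit the index $I$ when it is clear.

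For $J\subseteq I$ and a fact $G$ on $J$, let $\zeta G=\{\zeta q\mid q\in G\}^{\perp\perp}$. Put $e_J=\zeta\one_J$.

\begin{lemma}\label{lem:res}
Let $J,L\subseteq I$, let $F,F'$ be facts on $I$ and let $G,G'$ be facts on $J$.
\begin{enumerate}
\item Restriction to $J$ maps facts to facts and commutes with $(\cdot)^\perp$, $\one$, $\otimes$, $\bigvee$ and $\bigcap$.
\item $\zeta G\subseteq F$ iff $G\subseteq F|_J$. Moreover $(\zeta G)|_L=\zeta(G|_{J\cap L})$ and $\zeta(G\otimes G')\subseteq\zeta G\otimes\zeta G'$.
\item $e_J\otimes F\subseteq F'$ iff $F|_J\subseteq F'|_J$.
\item The \emph{cylinder} $\{p\in P^I\mid p|_J\in G\}$ is the fact $(\zeta(G^\perp))^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $p\cdot\zeta q=\zeta(p|_J\cdot q)$, and this family is in $\bot_I$ iff $p|_J\cdot q\in\bot_J$. This gives 4. It also shows that, for $U\subseteq P^I$, each of the conditions $q\in(U^\perp)|_J$, $q\in(U|_J)^\perp$ and $\zeta q\in U^\perp$ implies the next one, cyclically. So restriction commutes with $(\cdot)^\perp$. It commutes with products and unions too, whence 1.

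Taking $U=F^\perp$, we get that $q\in F|_J$ iff $\zeta q\in F$. This is the first claim of 2. The second follows from 1. It gives $(\zeta G\otimes\zeta G')|_J=G\otimes G'$, whence the third. Finally $e_J\otimes F=\zeta(F|_J)$, which gives 3.
\end{proof}

We say that $M$ satisfies \emph{mix} if $\bot_I\subseteq\one_I$ for all $I$, that is, if each $\bot_I$ is closed under products. We write $\one=\bot$ when equality holds for all $I$, that is, when each $\bot_I$ is a submonoid. We say that $M$ has \emph{finite character} if $p\in\bot_I$ whenever $p|_J\in\bot_J$ for all finite $J\subseteq I$. By Lemma~\ref{lem:res}, every fact is then determined in the same way by its finite restrictions.

\subsection{$M$-spaces}

\begin{definition}[\cite{BE01}]
An \emph{$M$-space} $X$ consists of an at most countable \emph{web} $|X|$ and of a fact $X(\alpha)$ on $I$ for each family $\alpha\in|X|^I$, such that $X(\alpha\circ u)=\{p\circ u\mid p\in X(\alpha)\}$ for each injection $u:J\to I$. A \emph{morphism} $X\to Y$ is a relation $f\subseteq|X|\times|Y|$ such that $X(\alpha)\subseteq Y(\beta)$ whenever $(\alpha_i,\beta_i)\in f$ for all $i$.
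\end{definition}

This defines a category $\CM$. Put
\[
X^\perp(\alpha)=X(\alpha)^\perp,\qquad 1(\ast^I)=\one_I,\qquad
(X\otimes Y)((\alpha_i,\beta_i)_i)=X(\alpha)\otimes Y(\beta).
\]
The web of $\top$ is empty. The web of $X\with Y$ is $|X|+|Y|$, and the family made of $\alpha\in|X|^J$ and $\beta\in|Y|^L$ receives the fact $X(\alpha)\times Y(\beta)$ on $J+L$. With the structural morphisms of $\Rel$, the category $\CM$ is $\ast$-autonomous and has finite products~\cite{BE00,BE01}.

A set $x\subseteq|X|$ is a \emph{clique} if $1\in X(\alpha)$ for every family $\alpha$ of points of $x$. It is an \emph{anti-clique} if it is a clique of $X^\perp$, that is, if $X(\alpha)\subseteq\bot$ for all such $\alpha$. Every subset of $|X|$ carries a \emph{subspace}. For spaces with the same web, $X\le Y$ means that $X(\alpha)\subseteq Y(\alpha)$ for all $\alpha$.

\begin{example}[$K$-coherence spaces]\label{ex:K}
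Fix $k\ge2$. Let $P=\{0,1,\tau\}$ with $\tau^2=\tau$. Let $p\in\bot_I$ unless $p$ takes the value $\tau$ and has at least $k$ non-zero entries. On a $k$-element set $J$ there are three facts: the set $Z$ of families with a zero entry, $\one=Z\cup\{1\}$, and $P^J$. Membership in $\bot_I$ is tested on $k$-element subsets, and a family supported by one such subset lies in $Z$ on all the others. Hence a fact on $I$ is an arbitrary choice of one of the three facts for each $k$-element subset. Read them as strict incoherence, neutrality and strict coherence. Then $M$-spaces are the $\{k\}$-coherence spaces of~\cite{Bou11}.

For $K\subseteq\bbbn\setminus\{0,1\}$, let $M_K$ be the product of these phase spaces over $k\in K$. Its facts are the products of facts, so $M_K$-spaces are the $K$-coherence spaces. The phase space $M_K$ has finite character and satisfies $\one=\bot$, and its monoid is idempotent.
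\end{example}

\subsection{The relational exponential}

For a set $E$, with $m,m'$ ranging over $\Mfin(E)$ and $a$ over $E$, put
\[
\weak=\{([\,],\ast)\},\qquad \cont=\{(m+m',(m,m'))\},\qquad \der=\{([a],a)\}.
\]
The commutative comonoid $(\Mfin(E),\weak,\cont)$ is \emph{co-free} over $E$ in $\Rel$. This means that, for each commutative comonoid $C$ and each $f:C\to E$, there is a unique comonoid morphism $f_\ast:C\to\Mfin(E)$ with $f_\ast\comp\der=f$ (see \cite[\S4.4]{Bou11}).

By Lafont's theorem~\cite{Laf88,Bie95}, a $\ast$-autonomous category with finite products and with a co-free commutative comonoid over each object is a semantics of linear logic. Promotion is interpreted by $f\mapsto f_\ast$. A functor between two semantics is \emph{logical} if it preserves the interpretations of formulae and proofs.

\section{The co-free semantics}\label{sec:free}

In this section $M$ is arbitrary.

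\subsection{Exponentials}

\begin{definition}
Let $X$ be an $M$-space and $I$ an index set. A map $S$ from $\Mfin(|X|)^I$ to facts on $I$ is \emph{admissible} if, for all $\mu,\nu$ and all $J\subseteq I$:
\begin{itemize}
\item[(W)] $S(\mu)|_J\subseteq\one_J$ if $\mu_j=[\,]$ for all $j\in J$;
\item[(D)] $S(\mu)|_J\subseteq X(\alpha)$ if $\alpha\in|X|^J$ and $\mu_j=[\alpha_j]$ for all $j\in J$;
\item[(C)] $S(\mu+\nu)\subseteq S(\mu)\otimes S(\nu)$.
\end{itemize}
We put $|\oc X|=\Mfin(|X|)$, $\ \oc X(\mu)=\bigvee\{S(\mu)\mid S\text{ admissible}\}$ and $\wn X=(\oc(X^\perp))^\perp$.
\end{definition}

Restriction preserves joins and the tensor is monotone. So, on each index set, $\oc X$ is the greatest admissible map. We must check that these maps fit together.

\begin{proposition}
$\oc X$ is an $M$-space.
\end{proposition}

\begin{proof}
The definition is invariant under bijections of index sets. It remains to show that $\oc X(\mu)|_J=\oc X(\mu|_J)$ for $J\subseteq I$.

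On $J$, put $S(\nu)=\bigvee\{\oc X(\mu)|_J\mid \mu\in|\oc X|^I,\ \mu|_J=\nu\}$. Conditions (W) and (D) are inherited from $\oc X$. So is (C), because every decomposition of $\mu|_J$ as a sum extends to a decomposition of $\mu$. Hence $\oc X(\mu)|_J\subseteq\oc X(\mu|_J)$.

On $I$, put $S'(\mu)=\zeta(\oc X(\mu|_J))$. Condition (C) follows from Lemma~\ref{lem:res}. If $\mu_j=[\alpha_j]$ for all $j\in L$, the same lemma gives
\[
S'(\mu)|_L=\zeta\big(\oc X(\mu|_J)|_{J\cap L}\big)\subseteq\zeta\big(X(\alpha|_{J\cap L})\big)\subseteq X(\alpha).
\]
This is (D), and (W) is obtained with $\one_L$ in place of $X(\alpha)$. Hence $S'(\mu)\subseteq\oc X(\mu)$, that is, $\oc X(\mu|_J)\subseteq\oc X(\mu)|_J$.
\end{proof}

\subsection{Co-freeness}

\begin{theorem}[co-free]\label{th:free}
For every symmetric product phase space $M$ and every $M$-space $X$, the triple $(\oc X,\weak,\cont)$, with $\der:\oc X\to X$, is the co-free commutative comonoid over $X$ in $\CM$. So $\CM$ is a semantics of linear logic, and the forgetful functor to $\Rel$ is logical.
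\end{theorem}

\begin{proof}
By (W), (D) and (C), the relations $\weak$, $\der$ and $\cont$ are morphisms. The comonoid equations hold since they hold in $\Rel$.

Let $(C,\epsilon,\delta)$ be a commutative comonoid in $\CM$ and let $f:C\to X$ be a morphism. There is exactly one relation $f_\ast$ such that
\[
f_\ast\comp\weak=\epsilon,\qquad f_\ast\comp\der=f,\qquad f_\ast\comp\cont=\delta\comp(f_\ast\otimes f_\ast).
\]
We have to show that it is a morphism $C\to\oc X$. Fix $I$ and put
\[
S(\mu)=\bigvee\{C(\gamma)\mid\gamma\in|C|^I,\ (\gamma_i,\mu_i)\in f_\ast\text{ for all }i\in I\}.
\]
It suffices to prove that $S$ is admissible.

Let $\gamma$ occur in this join. If $\mu_j=[\,]$ on $J$, then $(\gamma_j,\ast)\in\epsilon$ on $J$, so $C(\gamma)|_J=C(\gamma|_J)\subseteq\one_J$. If $\mu_j=[\alpha_j]$ on $J$, then $(\gamma_j,\alpha_j)\in f$ on $J$, so $C(\gamma)|_J\subseteq X(\alpha)$. Taking joins gives (W) and (D).

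Now let $\gamma$ occur in the join defining $S(\mu+\nu)$. For each $i$, the third equation provides $\gamma'_i$ and $\gamma''_i$ such that $(\gamma_i,(\gamma'_i,\gamma''_i))\in\delta$, $(\gamma'_i,\mu_i)\in f_\ast$ and $(\gamma''_i,\nu_i)\in f_\ast$. Since $\delta$ is a morphism,
\[
C(\gamma)\subseteq C(\gamma')\otimes C(\gamma'')\subseteq S(\mu)\otimes S(\nu).
\]
This gives (C). The last assertion follows from Lafont's theorem, since $f_\ast$ and all the structural morphisms are those of $\Rel$.
\end{proof}

Co-free comonoids are unique up to a canonical isomorphism, which here is the identity relation. So for $M=M_K$ we get exactly the exponential of~\cite{Bou11}.

\begin{corollary}[maximality]\label{cor:max}
Let $Y$ be a space with web $\Mfin(|X|)$ such that $\weak:Y\to1$, $\der:Y\to X$ and $\cont:Y\to Y\otimes Y$ are morphisms. Then $Y\le\oc X$. In particular $X'\le X$ implies $\oc X'\le\oc X$.
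\end{corollary}

\begin{proof}
The morphism $\der_\ast:Y\to\oc X$ is the identity relation.
\end{proof}

\subsection{Computing the exponential}

Let $u:L\to I$ have finite fibres and let $F$ be a fact on $L$. For $p\in P^L$ put $(u_\ast p)_i=\prod_{u(j)=i}p_j$. Bucciarelli and Ehrhard define their exponential by means of the fact $\{u_\ast p\mid p\in F\}^{\perp\perp}$ on $I$. Here is the operation which replaces it.

\begin{definition}
A \emph{system} for $(u,F)$ is a family $(S_A)_{A\subseteq L}$ of facts on $I$ such that, for all $J\subseteq I$:
\begin{itemize}
\item $S_A|_J\subseteq\one_J$ if $u(A)\cap J=\emptyset$;
\item $S_A|_J\subseteq\{p\circ s\mid p\in F\}$ if $s:J\to L$ and $A\cap u^{-1}(j)=\{s(j)\}$ for all $j\in J$;
\item $S_{A\cup B}\subseteq S_A\otimes S_B$ if $A\cap B=\emptyset$.
\end{itemize}
We let $\oc_uF$ be the join of the facts $S_L$ over all systems.
\end{definition}

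\begin{proposition}\label{prop:facts}
If $\alpha\in|X|^L$ and $\mu_i=[\alpha_j\mid u(j)=i]$, then $\oc X(\mu)=\oc_uX(\alpha)$. This fact contains $u_\ast p$ for every $p\in X(\alpha)$.
\end{proposition}

\begin{proof}
Put $\mu^A_i=[\alpha_j\mid j\in A,\ u(j)=i]$. Then $S_A=\oc X(\mu^A)$ is a system. Conversely, let $(S_A)$ be a system and put $S(\nu)=\bigvee\{S_A\mid\mu^A=\nu\}$. This map satisfies (W) and (D). It satisfies (C) because every decomposition of $\mu^A$ as a sum comes from a partition of $A$. So $S_L\subseteq\oc X(\mu)$. For the last claim, the facts $\{(u|_A)_\ast(p|_A)\}^{\perp\perp}$ form a system.
\end{proof}

In particular, if $Y$ is a subspace of $X$ then $\oc Y$ is a subspace of $\oc X$.

On a finite index set the fixed point is a finite recursion. The \emph{size} of $\mu$ is the sum of the cardinalities of the $\mu_i$. A decomposition $\mu=\nu+\nu'$ is \emph{proper} if $\nu$ and $\nu'$ have positive size. Let $I_0$ and $I_1$ be the sets of indices where $\mu_i$ is empty, respectively a singleton $[\alpha_i]$, and put
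\[
B(\mu)=\one_{I_0}\times X(\alpha)\times P^{I\setminus(I_0\cup I_1)}.
\]

\begin{proposition}
If $I$ is finite and $\mu\in|\oc X|^I$, then
\begin{equation}\label{eq:rec}
\oc X(\mu)=B(\mu)\cap\bigcap_{\mu=\nu+\nu'\text{ proper}}\oc X(\nu)\otimes\oc X(\nu').
\end{equation}
\end{proposition}

\begin{proof}
Define a map $T$ by this recursion on the size. Conditions (W) and (D) together say that $S(\mu)\subseteq B(\mu)$. So every admissible map is below $T$, by induction. The map $T$ satisfies (W), (D), and (C) for proper decompositions. It satisfies (C) for the others because its value in size $0$ is $\one$.
\end{proof}

We call \emph{terms of $\mu$} the finitely many facts intersected in~\eqref{eq:rec}. If $M$ has finite character, this formula determines $\oc X$. One might hope to flatten it, by cutting $\mu$ into families of points of $X\with1$ in a single step. This is what the sections of~\cite{Bou11} and the limit of~\cite{MTT18} do. It fails already for a monoid with three elements.

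\begin{example}\label{ex:mtt}
Let $P=\{0,1,-1\}$, and let $p\in\bot_I$ unless $p$ takes both values $1$ and $-1$. On a two-element set there are four facts: the least fact $Z$ of families with a zero entry, $\one=Z\cup\{\pm(1,1)\}$, $\mathbf s=Z\cup\{\pm(1,-1)\}$, and $P^2$. As in Example~\ref{ex:K}, a space is a symmetric labelling of pairs of points by these facts.

Let $|X|=\{a,b\}$ with $X(a,a)=X(a,b)=\one$ and $X(b,b)=\mathbf s$. Put $m=[a,b]$ and $m'=[a,a,b]$. The two ways of matching $m$ with itself give $\oc X(m,m)\subseteq\mathbf s\cap\one=Z$. Since $Z$ is absorbing for the tensor, (C) gives $\oc X(m,m')=Z$.

Let $d_n:\oc X\to(X\with1)^{\otimes n}$ be the canonical morphism, which relates a multiset to its enumerations padded with $\ast$. Let $Y$ have web $\{m,m'\}$, with $Y(m,m')=P^2$ and $Y(m,m)=Y(m',m')=Z$. Each $d_n$ restricts to a morphism from $Y$. Indeed, when enumerations of $m$ and $m'$ are compared, no coordinate gives $Z$, and some coordinate pairs $\ast$ with a point of $X$ and gives $P^2$. These restrictions form a cone over the symmetric powers of $X\with1$. The only relation which factors this cone through the $d_n$ is the inclusion of $|Y|$ in $|\oc X|$, and it is not a morphism. So $\oc X$ is not the limit of these powers.
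\end{example}

\section{Determinism}\label{sec:det}

A space is \emph{deterministic} if no two-element set is both a clique and an anti-clique. A semantics is deterministic if every formula denotes a deterministic space. Unless otherwise stated, a formula stands for its co-free interpretation.

\subsection{No exponential does better}

Call a formula \emph{positive} if it is built from $1,\otimes,\top,\with,\oc$. Let $A^+$ be the positive formula obtained from $A$ by replacing each of the five other connectives by its dual. It has the same web as $A$, and $(A^\perp)^+=A^+$.

\begin{lemma}\label{lem:pos}
A set which is both a clique and an anti-clique of $A$ is an anti-clique of $A^+$.
\end{lemma}

\begin{proof}
We show by induction that $A^+(\alpha)\otimes A(\alpha)\subseteq A(\alpha)$ for all $\alpha$. In other words, the diagonal $\{((a,a),a)\}$ is a morphism $A^+\otimes A\to A$. This property passes from $A$ to $A^\perp$, since $GF\subseteq F$ implies $GF^\perp\subseteq F^\perp$. The cases of $1,\otimes,\top,\with$ are immediate. For $\oc A$, compose the diagonal of $A$ with two derelictions and promote. The resulting morphism $\oc A^+\otimes\oc A\to\oc A$ is computed in $\Rel$, and it is the diagonal of $\oc A$.

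Now if $1\in A(\alpha)\subseteq\bot$, then $A^+(\alpha)\subseteq A(\alpha)\subseteq\bot$.
\end{proof}

A \emph{multiset exponential} is an operation $E$ on $M$-spaces such that $|EX|=\Mfin(|X|)$, the relations $\weak$, $\der$ and $\cont$ are morphisms, and $\Mfin(x)$ is a clique of $EX$ for each clique $x$ of $X$. Any exponential on $\CM$ for which the forgetful functor to $\Rel$ preserves the exponential structure is of this kind.

\begin{theorem}[optimality]\label{th:best}
For every $M$ the following are equivalent:
\begin{enumerate}
\item the co-free semantics is deterministic;
\item some multiset exponential gives a deterministic semantics;
\item no positive formula has an anti-clique with two elements.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2, and 3 implies 1 by Lemma~\ref{lem:pos}. Assume 2 for $E$. Let $A$ be positive and let $A_E$ be its interpretation using $E$. By induction on $A$, the whole web of $A_E$ is a clique, and $A_E\le A$ by Corollary~\ref{cor:max}. So an anti-clique of $A$ is both a clique and an anti-clique of $A_E$, and it has at most one element.
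\end{proof}

For later use we record the case without exponentials.

\begin{lemma}\label{lem:mall}
If $\one_J\times\one_L\not\subseteq\bot_{J+L}$ for some $J,L$, then every exponential-free formula is deterministic.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pos} it suffices to show that $\one_J\times\one_L\subseteq A(a^J,b^L)$ when $A$ is positive and exponential-free and $a\ne b$. We use induction on $A$, recalling that all the facts of a positive formula contain $1$. In a tensor, $a$ and $b$ differ in some coordinate, to which the induction hypothesis applies. In a \emph{with}, either they lie in the same component, or the fact is a product of two facts containing $\one_J$ and $\one_L$.
\end{proof}

\subsection{Weakly reflexive spaces}

For a finite non-empty $I$, put
\[
W_I=\{p\in P^I\mid p|_J\in\one_J\text{ for all }J\subsetneq I\}.
\]

\begin{definition}
A fact $F$ on $I$ is \emph{strict} if $W_IF\subseteq F$. A space $X$ is \emph{weakly reflexive} if $X(\alpha)$ is strict for every finite non-constant family $\alpha$.
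\end{definition}

In the component $k$ of $M_K$, the only non-strict fact is neutrality on a $k$-element set. So for $M_K$ this is Boudes' notion: a neutral multiset has a singleton as support.

\begin{proposition}\label{prop:wr}
For every $M$, the weakly reflexive spaces include the constants and are closed under all the connectives.
\end{proposition}

\begin{proof}
Strict facts are closed under $(\cdot)^\perp$, under intersections, and under tensor with an arbitrary fact. A cylinder over a proper subset of $I$ is strict. This settles the multiplicative and additive connectives.

Let $X$ be weakly reflexive and let $\mu\in|\oc X|^I$ be finite and non-constant. We show by induction on its size that all its terms are strict. We have $I_0\ne I$. If $I_1=I$, then $B(\mu)=X(\alpha)$ with $\alpha$ non-constant. Otherwise $B(\mu)$ is an intersection of cylinders over proper subsets. In a proper decomposition $\mu=\nu+\nu'$, one of $\nu,\nu'$ is non-constant, so $\oc X(\nu)\otimes\oc X(\nu')$ is strict.
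\end{proof}

\begin{theorem}[determinism]\label{th:det}
\leavevmode
\begin{enumerate}
\item If $W_I\not\subseteq\bot_I$ for some finite $I$ with at least two elements, then every weakly reflexive space is deterministic, and so is the co-free semantics.
\item Let $M$ have finite character and satisfy mix. Then either the co-free semantics is deterministic, or every subset of the web of every formula is a clique. In particular, the semantics is deterministic iff $\bool=1\oplus1$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\{a,b\}$, with $a\ne b$, be a clique and an anti-clique of a weakly reflexive space $X$. Choose a non-constant $\alpha\in\{a,b\}^I$. Then $1\in X(\alpha)\subseteq\bot_I$ and $X(\alpha)$ is strict. So $W_I\subseteq\bot_I$, a contradiction. Formulae are weakly reflexive by Proposition~\ref{prop:wr}.

2. Suppose that the semantics is not deterministic. Some point $a$ of some formula $A$ satisfies $1\in A(a^I)\subseteq\bot_I$ for all $I$. With mix this gives $\one=\bot$. By 1, $W_I\subseteq\bot_I$ for all finite $I$ with at least two elements. By induction $\bot_I=\prod_{i\in I}\bot_{\{i\}}$ for finite $I$, hence for all $I$. In particular $\one_J\times\one_L=\one_{J+L}$.

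We claim that $A(\alpha)=\one$ for all formulae $A$ and families $\alpha$. Only the exponential case of the induction needs an argument, and we may take $I$ finite. The constant map $\one$ is admissible, so $\one\subseteq\oc A(\mu)$. The converse follows from~\eqref{eq:rec} by induction on the size: $B(\mu)=\one$ in size at most $1$, and a larger family has a proper decomposition. So every set is both a clique and an anti-clique, also in $\bool$.
\end{proof}

\section{From non uniform to uniform semantics}\label{sec:unif}

A point $a$ of $X$ is \emph{neutral} if $\{a\}$ is a clique and an anti-clique. So the neutral points are the possible results of interaction. Let $NX$ be the subspace of neutral points. For $f:X\to Y$ put $Nf=f\cap(|NX|\times|NY|)$. Then $N$ is a functor. Indeed, let $(a,b)\in f$ and $(b,c)\in g$, where $g:Y\to Z$. If $a$ and $c$ are neutral then so is $b$, because $1\in X(a^I)\subseteq Y(b^I)\subseteq Z(c^I)\subseteq\bot$.

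\subsection{Neutral points}

In this subsection $M$ has finite character and $\one=\bot$. So $a$ is neutral iff $X(a^I)=\one$ for all finite $I$.

For $K$-coherence spaces, $F\otimes G=\one$ forces $F=G=\one$. This is false in general, as $\mathbf s\otimes\mathbf s=\one$ in Example~\ref{ex:mtt}. We need an invariant which excludes such facts and survives the intersections in~\eqref{eq:rec}. By analogy with the trace ideal of a module, put $\tr F=F\otimes F^\perp\subseteq\one$. For a finite non-empty $I$ put $\partial_I=\bigvee_{J\subsetneq I}e_J$. By Lemma~\ref{lem:res}, $\partial_I^\perp=W_I$.

\begin{lemma}\label{lem:tr}
\leavevmode
\begin{enumerate}
\item $\tr(F\otimes G)\subseteq\tr F\cap\tr G$.
\item If $F=\bigcap_rG_r$, then $\tr F=\bigvee_rF\otimes G_r^\perp$, and $F\otimes G_r^\perp\subseteq\tr G_r$.
\item If $F$ is a strict fact on $I$, then $\tr F\subseteq\partial_I$.
\end{enumerate}
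\end{lemma}

\begin{proof}
These follow respectively from $G\otimes(F\otimes G)^\perp\subseteq F^\perp$, from $F^\perp=\bigvee_rG_r^\perp$, and from $W_IFF^\perp\subseteq\bot$.
\end{proof}

\begin{definition}
A fact $F$ is \emph{tame} if $(\tr F)^n\subseteq F\cap F^\perp$ for some $n\ge1$. A space $X$ is \emph{tame} if it is weakly reflexive and $X(a^I)$ is tame for all points $a$ and all finite $I$.
\end{definition}

A tame fact with trace $\one$ is equal to $\one$. In $M_K$ every fact is tame, so the tame $M_K$-spaces are just the weakly reflexive ones.

Let $X$ be weakly reflexive, let $m\in|\oc X|$ and let $I$ be finite and non-empty. In a decomposition of $m^I$, the two parts are both constant or both non-constant. Also $B(m^I)=P^I$ is strict when $m$ has cardinality at least $2$. So by Proposition~\ref{prop:wr}, a term of $m^I$ which is not strict has one of the forms
\begin{equation}\label{eq:terms}
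\one\ \ (m=[\,]),\qquad X(a^I)\ \ (m=[a]),\qquad \oc X(m_1^I)\otimes\oc X(m_2^I)\ \ (m=m_1+m_2),
\end{equation}
where $m_1$ and $m_2$ are non-empty.

\begin{proposition}\label{prop:tame}
The tame spaces include the constants and are closed under all the connectives.
\end{proposition}

\begin{proof}
The fact $\one$ is tame, and tameness is self-dual. If $F$ and $G$ are tame, then by Lemma~\ref{lem:tr} a power of $\tr(F\otimes G)$ lies in $F\otimes G$ and in $F^\perp\otimes G^\perp$. The latter is contained in $(F\otimes G)^\perp$ by mix, so $F\otimes G$ is tame. A constant family in a \emph{with} lies in one component. In view of Proposition~\ref{prop:wr}, it remains to prove that $F=\oc X(m^I)$ is tame when $X$ is.

We use induction on the cardinality of $I$, and then on that of $m$. On the empty set there is only one fact. Let $I\ne\emptyset$ and let $G_1,\dots,G_s$ be the terms of $m^I$. By~\eqref{eq:terms} and induction, each $G_r$ is strict or tame. The proper restrictions of $F$ are tame too. Choose an exponent $n$ which works for all these tame facts. Lemma~\ref{lem:res} gives
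\[
\partial_I\otimes(\tr F)^n\subseteq F\cap F^\perp .
\]
Put $c_r=F\otimes G_r^\perp$, so that $c_r\subseteq\tr F\cap\tr G_r\subseteq\one$. We claim that $c_r^{n+1}\subseteq F\cap F^\perp$. If $G_r$ is strict, then $c_r\subseteq\partial_I$ and the claim follows from the last display. If $G_r$ is tame, then $c_r^n\subseteq G_r\cap G_r^\perp$, so
\[
c_r^{n+1}\subseteq F\otimes G_r^\perp\otimes G_r\subseteq F
\qquad\text{and}\qquad
c_r^{n+1}\subseteq c_r^n\subseteq G_r^\perp\subseteq F^\perp .
\]
Now expand $(\tr F)^{sn+1}=(c_1\vee\dots\vee c_s)^{sn+1}$. Each monomial contains some $c_r$ at least $n+1$ times, and its other factors lie in $\one$. So this power is contained in $F\cap F^\perp$.
\end{proof}

\begin{lemma}[key lemma]\label{lem:key}
Let $X$ and $Y$ be tame.
\begin{enumerate}
\item $(a,b)$ is neutral in $X\otimes Y$ iff $a$ and $b$ are neutral.
\item $m$ is neutral in $\oc X$ iff all its elements are neutral and $\{m\}$ is a clique. This holds in particular when the support of $m$ is a clique of $NX$.
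\item A submultiset of a neutral multiset is neutral.
\end{enumerate}
Hence $N(X\otimes Y)=NX\otimes NY$ and $N\oc X=N\oc NX$.
\end{lemma}

\begin{proof}
1. If $X(a^I)\otimes Y(b^I)=\one$, then both factors have trace $\one$ by Lemma~\ref{lem:tr}. They are tame, so they equal $\one$. The converse is clear.

2. Let $a$ be an element of $m$. Lemma~\ref{lem:tr} and~\eqref{eq:terms} give, by induction on the cardinality of $m$,
\[
\tr\oc X(m^I)\subseteq\tr X(a^I)\vee\partial_I
\]
for all finite non-empty $I$. Suppose that $m$ is neutral, so that the left side is $\one$. We show that $X(a^I)=\one$ by induction on the cardinality of $I$. For $J\subsetneq I$ we have $(\tr X(a^I))|_J=\one_J$, hence $e_J\subseteq\tr X(a^I)$. So $\partial_I\subseteq\tr X(a^I)$, and the display gives $\tr X(a^I)=\one$. Tameness concludes.

Conversely, if all the elements of $m$ are neutral, then (W), (D) and (C) give $\oc X(m^I)\subseteq\one=\bot$, so $\{m\}$ is an anti-clique. If the support of $m$ is a clique, then $\{m\}$ is a clique by promotion.

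3. Let $m=m_1+m_2$ be neutral. By the proof of 2, both $\oc X(m_1^I)$ and $\oc X(m_2^I)$ lie in $\one$. Their tensor contains $\one$ by (C), so both equal $\one$.
\end{proof}

\subsection{The uniform semantics}

A space is \emph{uniform} if it is weakly reflexive and all its points are neutral.

\begin{theorem}[uniform semantics]\label{th:unif}
Let $M$ have finite character.
\begin{enumerate}
\item If $\one=\bot$, the uniform spaces form a semantics of linear logic with co-free exponential $N\oc$, and $N$ is a logical functor from tame spaces to uniform spaces. So the uniform interpretation of a proof is the set of neutral points of its relational interpretation.
\item Conversely, if $N$ preserves $1$ and the tensor of formulae, then $\one=\bot$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Tame spaces form a semantics by Theorem~\ref{th:free} and Proposition~\ref{prop:tame}. Uniform spaces are tame, and $N$ is the identity on them. The functor $N$ preserves the constants, negation and the additives by definition, and the tensor by Lemma~\ref{lem:key}. It preserves their structural morphisms, which are those of $\Rel$. In particular $N\oc X$ is a commutative comonoid.

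Let $X$ be uniform. By part 3 of Lemma~\ref{lem:key}, the inclusion $\iota:N\oc X\to\oc X$ is a comonoid morphism. Moreover $\iota\comp\der=N\der$. Let $C$ be a uniform commutative comonoid and let $f:C\to X$. Then $N(f_\ast)$ is a comonoid morphism with $N(f_\ast)\comp N\der=f$. If $g$ is another one, then $g\comp\iota=f_\ast$ by Theorem~\ref{th:free}, so $g=N(g\comp\iota)=N(f_\ast)$. Hence $N\oc X$ is co-free.

For a tame $X$, the spaces $N\oc X$ and $N\oc NX$ are equal, with the same weakening, contraction and dereliction. For a tame comonoid $C$ and $f:C\to X$, the uniqueness just proved shows that $N(f_\ast)$ is the promotion of $Nf$. So $N$ is logical.

2. If $N1=1$, then $\one\subseteq\bot$, and the point of the space $\bot$ is neutral. Then the point of $\bot\otimes\bot$ is neutral. So each $\bot_I$ is closed under products.
\end{proof}

Boudes shows that the web of $N\oc X$ consists of the multisets whose support is a clique \cite[\S5.1]{Bou11}. This description depends on one more feature of $M_K$.

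\begin{proposition}
Let $M$ have finite character, with $\one=\bot$ and $P$ idempotent. If $X$ is uniform, then $m$ is neutral in $\oc X$ iff its support is a clique.
\end{proposition}

\begin{proof}
One direction is in Lemma~\ref{lem:key}. Let $m$ be neutral and let $\alpha$ be a family of elements of $m$, indexed by a finite non-empty $I$. Put $I_a=\alpha^{-1}(a)$, $T=\tr X(\alpha)$, $e=\bigvee_ae_{I_a}$ and $R=e^\perp=\prod_a\one_{I_a}$.

Some power $T^n$ lies in $e$, by induction on the cardinality of $I$. Indeed, if $\alpha$ is constant then $e=\one$. Otherwise $T\subseteq\partial_I$, and $\partial_I\otimes T^{n-1}\subseteq e$ for large $n$ by the induction hypothesis.

Put $\nu_i=m-[\alpha_i]$. On each $I_a$ this family is constant with a neutral value, so $\oc X(\nu)\subseteq R$. By (C) and (D), $\one\subseteq X(\alpha)\otimes R$. Hence $X(\alpha)^\perp\subseteq T\otimes R$. Since $R\otimes R\subseteq R$, every $q\in X(\alpha)^\perp$ satisfies $q=q^n\in T^n\otimes R\subseteq e\otimes R\subseteq\bot$. So $1\in X(\alpha)$.
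\end{proof}

\begin{example}\label{ex:key}
Idempotence cannot be dropped. Let $P=\{0\}\cup\{g^n,kg^n\mid n\in\mathbb Z\}$ with $k^2=0$. Let $p\in\bot_I$ if its non-zero entries are all equal to one $g^n$, or are all multiples of $k$ with no value occurring three times. This phase space has finite character and $\one=\bot$.

Let $|X|=\{a,b\}$. Let $X(\alpha)$ be the set of $p\in\one_{I_a}\times\one_{I_b}$ which take no constant value $g^n$ on a three-element set meeting both $I_a$ and $I_b$. The condition on such a set is orthogonality to $\zeta(k,k,k)$, so $X$ is a space. Its points are neutral. It is weakly reflexive: on three indices, an element of $W_I$ whose entries are powers of $g$ is constant, and all the other conditions are cylinders over proper subsets.

The set $\{a,b\}$ is not a clique, because $1\notin X(a,a,b)$. But $(g^I,(g^{-1})^I)\in X(a^I,b^I)$, so $1\in\oc X([a,b]^I)$ by Proposition~\ref{prop:facts}. Hence $[a,b]$ is neutral.
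\end{example}

\subsection{Extensional collapses}

Here $M$ is arbitrary again. Let $\oc_cX$ be the subspace of $\oc X$ made of the multisets whose support is a clique. Morphisms send cliques to cliques, $\Mfin(x)$ is a clique of $\oc X$ for each clique $x$, and the cliques of $X\with Y$ are the pairs of cliques. So $\oc f$, dereliction, digging and the isomorphisms $\oc(X\with Y)\cong\oc X\otimes\oc Y$ and $\oc\top\cong1$ send points of the smaller webs to points of the smaller webs. All the equations between them therefore restrict, and $\oc_c$ is a second exponential on $\CM$, a uniform one.

We compare two interpretations of simple types which agree on basis types:
\[
\mathcal M(\sigma\to\rho)=\oc\mathcal M(\sigma)\multimap\mathcal M(\rho),\qquad
\mathcal M'(\sigma\to\rho)=\oc'\mathcal M'(\sigma)\multimap\mathcal M'(\rho).
\]
Here $\oc'$ is either $\oc_c$, or $N\oc$ in the setting of Theorem~\ref{th:unif} with uniform basis types. In both cases $\mathcal M'(\sigma)$ is a subspace of $\mathcal M(\sigma)$. Write $x^\circ=x\cap|\mathcal M'(\sigma)|$, which is $Nx$ in the second case. Application is always given by $f(x)=\{b\mid(m,b)\in f\text{ for some }m\in\Mfin(x)\}$.

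The partial equivalence $\approx$ on cliques of $\mathcal M$ is equality at basis types. At arrow types, $f\approx g$ iff $x\approx y$ implies $f(x)\approx g(y)$. The relation $\sim$ on $\mathcal M'$ is defined likewise. The quotients are the \emph{extensional collapses}. The following argument is a variant of those in \cite[\S5.5]{Bou11} and~\cite{Mel04}.

\begin{theorem}\label{th:coll}
The map $x\mapsto x^\circ$ induces a bijection between the extensional collapses of $\mathcal M$ and $\mathcal M'$, which preserves application.
\end{theorem}

\begin{proof}
Every multiset over a clique of $\mathcal M'(\sigma)$ is a point of $\oc'\mathcal M'(\sigma)$. So $f^\circ(x)=f^\circ(x^\circ)=f(x^\circ)^\circ$ for all cliques $f$ and $x$. We prove by induction on types that (a) $x\approx x$ implies $x\approx x^\circ$, and (b) $\approx$ and $\sim$ agree on cliques of $\mathcal M'$. Basis types are trivial.

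For (a), let $f\approx f$ and $x\approx y$. Then $x\approx y^\circ$, so $f(x)\approx f(y^\circ)\approx f(y^\circ)^\circ=f^\circ(y)$. For (b), let $f,g$ be cliques of $\mathcal M'$. If $f\approx g$, then $f\sim g$ by (b) at the smaller types. If $f\sim g$ and $x\approx y$, then $x^\circ\sim y^\circ$. So $f(x)=f(x^\circ)\sim g(y^\circ)=g(y)$, and $f(x)\approx g(y)$.

By (a) and (b), the inclusion and $x\mapsto x^\circ$ induce inverse bijections. The inclusion preserves application.
\end{proof}

\section{The hypotheses cannot be dropped}\label{sec:cex}

We identify the points of $\oc1$ with natural numbers. For $A\subseteq I$, let $\chi_A\in\bbbn^I$ be the characteristic function of $A$ and put $R_A=\one_A\times\one_{I\setminus A}$.

\begin{lemma}\label{lem:two}
Let $I=J+L+L'$. Let $\mu\in\bbbn^I$ take the value $i$ on $J$ and the value $i'$ elsewhere, where $(i,i')$ is $(0,1)$, $(1,2)$ or $(2,1)$. Then $\oc1(\mu)\subseteq R_L\otimes R_{L'}$. In particular $\oc1(\mu)\subseteq R_J$.
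\end{lemma}

\begin{proof}
By (W) and (D), $\oc1(\chi_A)\subseteq R_A=R_{I\setminus A}$, and $R_I=\one$. In the three cases $\mu$ is $\chi_L+\chi_{L'}$, $\chi_I+\chi_L+\chi_{L'}$ or $\chi_{I\setminus L}+\chi_{I\setminus L'}$. Apply (C). For the last claim take $L'=\emptyset$.
\end{proof}

\subsection{Without mix}

\begin{proposition}\label{prop:nomix}
There is an $M$ of finite character for which every exponential-free formula is deterministic, but $\oc1$ is not.
\end{proposition}

\begin{proof}
Let $P$ be the commutative monoid generated by $\tau,k,l,r$ subject to $\tau^2=\tau$, with a zero adjoined. Let $p\in\bot_I$ if its non-zero entries lie in $\{1,\tau\}\cdot\{1,k,l,r\}$ and none of
\[
(\tau,1,1),\qquad(\tau k,k),\qquad(\tau k,l,r)
\]
occurs as a subfamily. This phase space has finite character.

The fact $\one_I$ consists of the families whose non-zero entries are all $1$ or all $\tau$. Indeed, multiplication by such a family preserves $\bot_I$, and conversely $p\cdot k^I\in\bot_I$ forces $p$ to have this form. So $(\tau,1,1)$ lies in $\one_{\{1\}}\times\one_{\{2,3\}}$ and not in $\bot$, and Lemma~\ref{lem:mall} applies.

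The set $\{1,2\}$ is a clique of $\oc1$. Suppose that it is not an anti-clique, and take $\mu\in\{1,2\}^I$ and $p\in\oc1(\mu)\setminus\bot$. By Lemma~\ref{lem:two}, $p\in R_{\mu^{-1}(1)}$, so its entries are in $\{0,1,\tau\}$. After restriction we may assume that $I=\{1,2,3\}$ and $p=(\tau,1,1)$. Then $p\in R_{\mu^{-1}(1)}$ forces $\mu_1\ne\mu_2=\mu_3$, and the lemma gives $p\in R_{\{2\}}\otimes R_{\{3\}}$.

Put $t=(k,l,r)$ and let $x\in R_{\{2\}}$, $y\in R_{\{3\}}$. If $txy\notin\bot$, then $xy=(\tau,1,1)$. But then $x_3=y_2=1$, which forces $x_1\neq\tau$ and $y_1\ne\tau$, a contradiction. So $t\in(R_{\{2\}}\otimes R_{\{3\}})^\perp$. This is impossible, since $tp\notin\bot$.
\end{proof}

\subsection{Without finite character}

With mix, the test $t$ of the last proof must itself belong to $\one$, and it creates new families which need a test. We therefore use infinitely many tests.

Let $P$ be the commutative monoid generated by $\tau$, $h$ and $k_n,l_n,r_n$ ($n\in\bbbn$) subject only to $h^2=h$, with a zero adjoined. Let $\Inf(p)$ be the set of non-zero values which $p$ takes infinitely often. A non-zero element has finitely many divisors, so $\Inf(pq)\subseteq\Inf(p)\Inf(q)$.

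A \emph{choice} on a finite set $\Sigma\subseteq\bbbn$ selects $c_n\in\{l_n,r_n\}$ for each $n\in\Sigma$. An element of $P$ \emph{avoids} the choice if it is divisible by none of $\tau$, $h$ and the $c_n$. A \emph{witness} for $p$ is an element of $\Inf(p)$ of the form
\begin{equation}\label{eq:wit}
\tau\prod_{n\in\Sigma}k_n\qquad\text{or}\qquad h\tau\prod_{n\in\Sigma}k_n
\end{equation}
such that every choice on $\Sigma$ is avoided by some element of $\Inf(p)$. Let $\bot_I$ be the set of families which have no witness. This defines a symmetric product phase space $M_\infty$.

It satisfies $\one=\bot$. Clearly $1\in\bot$. Let $w$ be a witness for $pq$. One of the factors, say $p$, has in $\Inf(p)$ a divisor $w'$ of $w$ which is divisible by $\tau$. It has the form~\eqref{eq:wit} for some $\Sigma'\subseteq\Sigma$. A choice on $\Sigma'$ extends to $\Sigma$, and an element of $\Inf(pq)$ avoiding the extension has a divisor in $\Inf(p)$. So $w'$ is a witness for $p$.

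\begin{lemma}[splitting]\label{lem:split}
Suppose that $p\in P^I$ has a witness which it takes infinitely often on $J\subseteq I$. Then there is a partition $I\setminus J=L+L'$ such that $p\notin F\otimes F'$ for all facts $F,F'$ with $F|_{J\cup L}\subseteq\bot$ and $F'|_{J\cup L'}\subseteq\bot$. In particular $p\notin R_{L'}\otimes R_L$.
\end{lemma}

\begin{proof}
Let $w$ be the witness, with set $\Sigma$. For each choice $c$ on $\Sigma$ fix $v_c\in\Inf(p)$ avoiding $c$. Take $n\notin\Sigma$ such that neither $l_n$ nor $r_n$ divides any $v_c$. Split $I\setminus J$ so that each $v_c$ which is taken infinitely often outside $J$ is taken infinitely often on both $L$ and $L'$. Let $t$ be $k_n$ on $J$, $l_n$ on $L$ and $r_n$ on $L'$.

For each $c$, the set $\Inf(tp)$ contains $k_nv_c$, or both $l_nv_c$ and $r_nv_c$. So $k_nw$ is a witness for $tp$, and $tp\notin\bot$. It remains to show that $txy\in\bot$ for all $x\in F$ and $y\in F'$.

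Suppose that $txy$ has a witness $w_1$, with set $\Sigma_1$. It is divisible by neither $l_n$ nor $r_n$, so it is taken only on $J$. Hence $n\in\Sigma_1$, and the only occurrence of $k_n$ in $w_1$ comes from $t$. So one of $x,y$ takes infinitely often on $J$ a value $w_2$ of the form~\eqref{eq:wit}, with set $\Sigma_2\subseteq\Sigma_1\setminus\{n\}$. By symmetry we may assume that it is $x$. Given a choice on $\Sigma_2$, extend it to $\Sigma_1$ with $c_n=r_n$. An element of $\Inf(txy)$ avoiding the extension is not taken on $L'$, so it has a divisor in $\Inf(x|_{J\cup L})$. Therefore $w_2$ is a witness for $x|_{J\cup L}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nofin}
In $M_\infty$, which satisfies $\one=\bot$:
\begin{enumerate}
\item every exponential-free formula is deterministic, but $\oc1$ is not;
\item for $X=\wn\oc1$, some neutral point of $\oc X$ has an element which is not neutral, so $N\oc X\ne N\oc NX$.
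\end{enumerate}
\end{proposition}

\begin{proof}
1. For infinite $J$ and $L$, the family $(\tau^J,1^L)$ lies in $\one_J\times\one_L$ and has the witness $\tau$. So Lemma~\ref{lem:mall} applies. Let $\mu\in\{1,2\}^I$ and $p\in\oc1(\mu)$. A witness for $p$ would be taken infinitely often on $\mu^{-1}(1)$ or on $\mu^{-1}(2)$, and Lemmas~\ref{lem:two} and~\ref{lem:split} would contradict each other. So the clique $\{1,2\}$ is an anti-clique.

2. Consider the points $a=[0,1]$ and $b=[1,1]$ of $X$. Mix, dereliction and contraction give the morphism $\{((i,i'),[i,i'])\}:\oc1\otimes\oc1\to X$. So $\{a,b\}$ is a clique of $X$, and $\{[a,b]\}$ is a clique of $\oc X$.

Let $I=J+L$ with $J$ and $L$ infinite. By Proposition~\ref{prop:facts}, $(\tau^J,1^L)\in\oc1(\chi_J)$ and $1\in\oc1(\chi_L)$. The morphism above gives $(\tau^J,1^L)\in X(a^I)$. So $a$ is not neutral. We now show in three steps that $\{[a,b]\}$ is an anti-clique. For $A\subseteq I$, let $h_A$ be the family equal to $1$ on $A$ and to $h$ elsewhere. It belongs to $\one$, and $h_Ah_B=h_{A\cap B}$.

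\emph{First, $h_B\in\oc1(\chi_A)^\perp$ for $B\subseteq A$.} Since $h_B=h_Bh_A$, we may take $B=A$. Let $q\in\oc1(\chi_A)$, and suppose that $p=h_Aq$ has a witness. The family $p$ also belongs to $\oc1(\chi_A)$, and its values which avoid some choice are taken only on $A$. If the witness is taken infinitely often on $A$, it is a witness for $p|_A\in\one_A$, which is impossible. Otherwise Lemmas~\ref{lem:two} and~\ref{lem:split}, with $J=I\setminus A$, give a contradiction.

\emph{Second, $h_B\in X(\beta^B)^\perp$, where $\beta^B$ is $b$ on $B$ and $a$ elsewhere.} We have $X^\perp=\oc Y$ with $Y=(\oc1)^\perp$. Let $S(\nu)$ be $\{h_B\}^{\perp\perp}$ if each $\nu_i$ is a submultiset of $\beta^B_i$, and the least fact otherwise. Conditions (W) and (C) hold because $h_B$ is an idempotent of $\one$. For (D), a family of elements of the $\beta^B_j$, $j\in J$, is some $\chi_A$ with $B\cap J\subseteq A\subseteq J$, and the first step applies on $J$. So $S$ is admissible for $Y$, which proves the claim.

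\emph{Third, no $q\in\oc X([a,b]^I)$ has a witness.} Suppose that $w$ is one. Put $J=q^{-1}(w)$ and $p=h_{I\setminus J}\,q$. Then $hw$ is a witness for $p$, taken on $J$. Let $L,L'$ be given by Lemma~\ref{lem:split}. By (C) and (D), $q\in X(\beta^L)\otimes X(\beta^{I\setminus L})$. So $p\in F\otimes F'$ with
\[
F=(h_{I\setminus J}\,X(\beta^L))^{\perp\perp},\qquad F'=X(\beta^{I\setminus L}).
\]
On $J\cup L$ we have $h_{I\setminus J}=h_L$, and on $J\cup L'$ we have $h_{I\setminus L}=1$. The second step gives $F|_{J\cup L}\subseteq\bot$ and $F'|_{J\cup L'}\subseteq\bot$. This contradicts Lemma~\ref{lem:split}.
\end{proof}

By Theorem~\ref{th:best}, the failure of determinism in these two phase spaces cannot be repaired by choosing another multiset exponential.

\section{Conclusion and further work}

Co-free exponentials exist throughout the framework of Bucciarelli and Ehrhard, and they are the best choice for determinism. The good behaviour which Boudes found for $K$-coherence spaces does not follow from co-freeness alone. It does follow from co-freeness together with finite character and $\one=\bot$, as soon as the booleans are deterministic.

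Three points are left open. We do not know whether the space of Example~\ref{ex:key} can be replaced by the interpretation of a formula. Non uniform hypercoherences are obtained in~\cite{Bou11} by forgetting multiplicities in $K$-coherence spaces, and we have not studied this operation for other phase spaces. Finally, Ehrhard~\cite{Ehr04} proved that symmetric product phase spaces are complete for an extension of indexed linear logic. It would be interesting to find the logic which corresponds in the same way to the operation $\oc_u$ defined here.

\begin{thebibliography}{GTW26}

\bibitem[BE00]{BE00}
Antonio Bucciarelli and Thomas Ehrhard.
\newblock On phase semantics and denotational semantics in multiplicative-additive linear logic.
\newblock {\em Annals of Pure and Applied Logic}, 102(3):247--282, 2000.

\bibitem[BE01]{BE01}
Antonio Bucciarelli and Thomas Ehrhard.
\newblock On phase semantics and denotational semantics: the exponentials.
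\newblock {\em Annals of Pure and Applied Logic}, 109(3):205--241, 2001.

\bibitem[Bie95]{Bie95}
Gavin Bierman.
\newblock What is a categorical model of intuitionistic linear logic?
\newblock In {\em Typed Lambda Calculi and Applications}, LNCS 902. Springer, 1995.

\bibitem[Bou11]{Bou11}
Pierre Boudes.
\newblock Non uniform (hyper/multi)coherence spaces.
\newblock {\em Mathematical Structures in Computer Science}, 21(1):1--40, 2011.
\newblock Section numbers refer to arXiv:cs/0609021.

\bibitem[Ehr04]{Ehr04}
Thomas Ehrhard.
\newblock A completeness theorem for symmetric product phase spaces.
\newblock {\em Journal of Symbolic Logic}, 69(2):340--370, 2004.

\bibitem[Ehr21]{Ehr21}
Thomas Ehrhard.
\newblock Coherent differentiation.
\newblock arXiv:2107.05261, 2021.

\bibitem[Gir87]{Gir87}
Jean-Yves Girard.
\newblock Linear logic.
\newblock {\em Theoretical Computer Science}, 50:1--102, 1987.

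\bibitem[GTW26]{GTW26}
Guillaume Geoffroy, Christine Tasson, and Aymeric Walch.
\newblock Characterization of free exponential by finitary approximants.
\newblock arXiv:2612.05559, 2026.

\bibitem[Ham21]{Ham21}
Masahiro Hamano.
\newblock Double glueing over free exponential: with measure theoretic applications.
\newblock arXiv:2107.07726, 2021.

\bibitem[HS03]{HS03}
Martin Hyland and Andrea Schalk.
\newblock Glueing and orthogonality for models of linear logic.
\newblock {\em Theoretical Computer Science}, 294:183--231, 2003.

\bibitem[Laf88]{Laf88}
Yves Lafont.
\newblock {\em Logiques, cat\'egories et machines}.
\newblock PhD thesis, Universit\'e Paris 7, 1988.

\bibitem[LCS23]{LCS23}
C\'edric de Lacroix, Gregory Chichery, and Luigi Santocanale.
\newblock Lifting star-autonomous structures.
\newblock arXiv:2309.10422, 2023.

\bibitem[Mel04]{Mel04}
Paul-Andr\'e Melli\`es.
\newblock Comparing hierarchies of types in models of linear logic.
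\newblock {\em Information and Computation}, 189(2):202--234, 2004.

\bibitem[MTT18]{MTT18}
Paul-Andr\'e Melli\`es, Nicolas Tabareau, and Christine Tasson.
\newblock An explicit formula for the free exponential modality of linear logic.
\newblock {\em Mathematical Structures in Computer Science}, 28(7):1253--1286, 2018.

\bibitem[SdP04]{SdP04}
Andrea Schalk and Valeria de Paiva.
\newblock Poset-valued sets or how to build models for linear logics.
\newblock {\em Theoretical Computer Science}, 315(1):83--107, 2004.

\bibitem[TW26]{TW26}
Christine Tasson and Aymeric Walch.
\newblock Absolute convergence and Taylor expansion in web based models of linear logic.
\newblock arXiv:2603.25215, 2026.

\end{thebibliography}

\end{document}
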